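# Maximizing Sums of Non-monotone Submodular and Linear Functions: The Optimal Trade-off in the Unconstrained Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** In `RegularizedUSM`, the goal is to maximize $g+\ell$, where $g$ is non-negative and submodular and $\ell$ is linear with arbitrary signs. An $(\alpha,\beta)$-approximation algorithm competes with $\max_S[\alpha g(S)+\beta\ell(S)]$. We give an optimal algorithm for every $\beta\in(0,1)$. Specifically, we define a threshold $\alpha^*(\beta)$ by a variational formula, and prove that every smaller $\alpha$ is achievable in polynomial time, while every larger $\alpha$ requires exponentially many value queries.

We also show that $\alpha^*(\beta)\sim 2\omega/\ln\frac1{1-\beta}$ as $\beta\to1$, where $\omega e^\omega=1$. In particular, $(\alpha,1)$-approximation is impossible for every constant $\alpha>0$. Finally, we give a simple algorithm whose closed-form guarantee improves on those of Bodek and Feldman and of Qi for every $\beta\in(0,1)$.

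## 1 Introduction

Sums of a submodular and a linear function arise when the chosen elements carry a cost or a regularizer, and also in the study of curvature [10]. They are well understood when the submodular part is monotone [5, 10]. Without monotonicity, large gaps have remained even in the absence of constraints.

The unconstrained problem, `RegularizedUSM`, was introduced by Bodek and Feldman [3]. Its input is a non-negative submodular function $g\colon2^{\mathcal N}\to\mathbb R_{\ge0}$ and a linear function $\ell\colon2^{\mathcal N}\to\mathbb R$. An algorithm is an *$(\alpha,\beta)$-approximation* if its output $T$ always satisfies
$$\mathbb E[g(T)+\ell(T)]\ge\max_{S\subseteq\mathcal N}[\alpha g(S)+\beta\ell(S)].$$

The main theorem of [3] achieves $\alpha=\beta(1-\beta)/(1+\beta)$, up to an arbitrarily small loss in both coefficients. Qi [8] improved this to
$$\alpha=(1-\beta)t,\qquad\text{where }\ te^t=\frac{\beta}{1-\beta},$$
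and also obtained $(0.280,0.7)$-approximation. To our knowledge, these are the best guarantees stated so far for general $\ell$. They vanish almost linearly in $1-\beta$, whereas the known hardness for $\beta=1$ only excludes $\alpha\ge0.408$ [8].

Our main result closes the gap for every $\beta$. The function $\alpha^*$ in its statement is defined in Section 3, as an infimum over smooth functions of finitely many variables.

**Theorem 1.1.** *Let $\beta\in(0,1)$ and $\alpha\ge0$ be constants. If $\alpha<\alpha^*(\beta)$, then `RegularizedUSM` has a polynomial time $(\alpha,\beta)$-approximation algorithm. If $\alpha>\alpha^*(\beta)$, then every $(\alpha,\beta)$-approximation algorithm needs exponentially many value queries. The second statement also holds for $\beta=1$.*

We do not have a closed form for $\alpha^*$, and the exponent of the running time in Theorem 1.1 depends on $\alpha$ and $\beta$. The next two theorems give explicit information. The first determines the behavior near $\beta=1$, including the leading constant. Let $\omega\approx0.567$ be the solution of $\omega e^\omega=1$.

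**Theorem 1.2.** *As $\beta\to1$,*
$$\alpha^*(\beta)=\frac{2\omega+o(1)}{\ln\frac1{1-\beta}}.$$
*Moreover, $\alpha^*(1)=0$. Thus no polynomial time algorithm is an $(\alpha,1)$-approximation for any constant $\alpha>0$.*

The second gives a bound for the whole range, which is attained (up to an arbitrarily small loss) by a simple algorithm.

**Theorem 1.3.** *For every $\beta\in(0,1)$, we have $\alpha^*(\beta)\ge(1-\beta)t$, where $t>0$ solves $t(1+t/2)^2=\beta/(1-\beta)$.*

Since $(1+t/2)^2<e^t$, this is strictly above Qi's curve everywhere. The table compares the values of $\alpha$, truncated to three decimals.

| $\beta$ | 0.5 | 0.7 | 0.9 | 0.99 |
|---|---|---|---|---|
| Bodek and Feldman [3] | 0.166 | 0.123 | 0.047 | 0.004 |
| Qi [8] | 0.283 | 0.280 | 0.167 | 0.033 |
| Theorem 1.3 | 0.297 | 0.306 | 0.212 | 0.060 |

Our algorithms bound $g$ from above by linear functions, and feed these bounds to online gradient ascent [12]. This is the upper-linearization approach of Pedramfar and Aggarwal [7], which was recently used for down-closed domains in [1, 2]. Our hardness results adapt the symmetry gap technique of Vondrák [11], with symmetry weakened to a condition on first derivatives. The main new point is that these two methods are dual: if no suitable linear bound exists, then a hard instance does. In spirit, this resembles Raghavendra's theorem for constraint satisfaction problems [9].

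**Paper Structure.** Section 2 contains preliminaries. Section 3 defines $\alpha^*$ and states the hardness half of Theorem 1.1, whose proof is in Appendix A. Section 4 presents the algorithmic framework and proves Theorem 1.3. Section 5 proves the algorithmic half of Theorem 1.1, and Section 6 proves Theorem 1.2.

## 2 Preliminaries

**Set Functions and Notation.** We write $n=|\mathcal N|$, $g(u)=g(\{u\})$ and $g(u\mid S)=g(S\cup\{u\})-g(S)$. We identify $\ell$ with its coefficient vector. Inequalities between vectors and the maximum $\vee$ are coordinate-wise. For a set $O$, its characteristic vector $\mathbf 1_O$ is abbreviated to $o$.

Let $M=\max\{g(\varnothing),\max_ug(u)\}$. Submodularity gives $0\le g\le nM$. An $(\alpha,\beta)$-approximation yields a $(\theta\alpha,\theta\beta)$-approximation for any $\theta\in[0,1]$, by returning $\varnothing$ with probability $1-\theta$.

**Multilinear Extension and DR Functions.** The random set $\mathsf R(x)$ contains each element $u$ independently with probability $x_u$, and $G(x)=\mathbb E[g(\mathsf R(x))]$. Values and partial derivatives of $G$ have one-sample unbiased estimators bounded by $nM$.

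A $C^2$ function on a box is *DR* if all its second partial derivatives, including the pure ones, are non-positive. Such a function has a non-increasing gradient and is concave along non-negative directions. The function $G$ is DR. We use two standard lemmata.

**Lemma 2.1.** *Let $F$ be non-negative and DR on a box $[\mathbf 0,b]$.*

*(a) $-F(x)/(b_i-x_i)\le\partial_iF(x)\le F(x)/x_i$.*

*(b) If $\theta\in(0,1]$ and either $\mathbf 0\le d\le\theta(b-x)$ or $-\theta x\le d\le\mathbf 0$, then $F(x+d)\ge(1-\theta)F(x)$. In particular, $G(x)\ge(1-\|x-\mathbf 1_S\|_\infty)^2g(S)$.*

*Proof.* Use concavity and non-negativity along coordinate $i$ for (a), and along the segment from $x$ to $x+d/\theta$ for (b). For the last claim, apply (b) once upwards and once downwards. ∎

**Lemma 2.2.** *Let $f$ be non-negative and submodular, and let $\mathbf 0\le p\le\tau\mathbf 1$. Order the elements by non-increasing $p_u$, and let $w_u$ be the marginal of $u$ with respect to its predecessors. Then, for every set $O$,*
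$$f(O)-f(\varnothing)\ge\langle w,o-p\rangle-\tau f(\varnothing).$$

*Proof.* Submodularity gives $f(O)-f(\varnothing)\ge\langle w,o\rangle$. Summation by parts and $f\ge0$ give $\langle w,p\rangle\ge-\tau f(\varnothing)$. ∎

**Smooth Caps.** Fix a smooth, concave, non-decreasing function $\kappa_1$ that is the identity on $(-\infty,1/2]$ and is constant on $[1,\infty)$. Let $\kappa_b(t)=b\,\kappa_1(t/b)$. Then $\kappa_b(t)\le\min\{t,b\}$, $0\le\kappa_b'\le1$, $|\kappa_b''|=O(1/b)$ and $|\kappa_b'''|=O(1/b^2)$.

**Value Oracle.** Algorithms access $g$ and $\ell$ through value queries. Arithmetic operations and random draws take unit time.

## 3 Inapproximability via Balanced Functions

Consider $K$ large classes of elements, and suppose that a secret $\pi_k$ fraction of class $k$ belongs to the optimum. Describe a set by the fractions $y_k$ of secret elements and $x_k$ of other elements that it contains. An algorithm that has not discovered the secret only sees sets with $x\approx y$. The next definition requires both kinds of elements to have the same marginal value at such sets.

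**Definition 3.1.** Let $K\ge1$, and let $\pi\in(0,1)^K$ be rational. A non-negative DR function $\Phi(x,y)$ on $[0,1]^K\times[0,1]^K$ with $\Phi(\mathbf 0,\mathbf 1)>0$ is *$\pi$-balanced* if
$$(1-\pi_k)\,\partial_{y_k}\Phi(s,s)=\pi_k\,\partial_{x_k}\Phi(s,s)\qquad\forall\,k\in[K],\ s\in[0,1]^K.$$
For $\beta\in[0,1]$, define
$$\alpha^*(\beta)=\inf_{K,\pi,\Phi}\ \frac{\max\{\mathbb E[\Phi(s,s)]:\mathbb E[s]=\beta\pi\}}{\Phi(\mathbf 0,\mathbf 1)},$$
where $\Phi$ is $\pi$-balanced and the maximum is over random points $s\in[0,1]^K$.

The numerator is the concave envelope of $s\mapsto\Phi(s,s)$ at $\beta\pi$. Hence $\alpha^*$ is concave on $[0,1]$, and so it is continuous on $(0,1)$. The example $\Phi=x_1+y_1$ with $\pi_1=1/2$ shows that $\alpha^*(\beta)\le\beta$.

**Theorem 3.2.** *If $\beta\in(0,1]$ and $\alpha>\alpha^*(\beta)$, then every $(\alpha,\beta)$-approximation algorithm makes $2^{\Omega(n)}$ value queries on some instances of arbitrarily large size $n$.*

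The proof is close to that of Vondrák [11], so we postpone it to Appendix A.

## 4 Algorithm for the General Case

### 4.1 From Certificates to Algorithms

An *$(\alpha,\beta)$-certificate* is a randomized polynomial time procedure that receives $g$ and a vector $p\in[0,1]^{\mathcal N}$. It returns points $x^1,x^2,\dotsc\in[0,1]^{\mathcal N}$ and a vector $w$ with $\|w\|_\infty\le\mathrm{poly}(n)M$. We require that there exist weights $\lambda_j\ge0$ with $\sum_j\lambda_j\le1$ such that
$$\mathbb E\Big[\sum_j\lambda_jG(x^j)+\langle w,o-p\rangle\Big]\ge\alpha g(O)\qquad\forall\,O\subseteq\mathcal N,\tag{V}$$
$$\mathbf 0\le\beta p-\mathbb E\Big[\sum_j\lambda_jx^j\Big]\le\Big(1-\mathbb E\sum_j\lambda_j\Big)\mathbf 1.\tag{B}$$
The weights may depend on $p$ and on the random choices, but not on $O$. The procedure need not compute them. Below we specify $w$ using values and derivatives of $G$, with the understanding that their unbiased estimators are returned.

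**Algorithm 1** (step size $\eta$, number of iterations $I$)

1. Delete every element $u$ with $\alpha g(u)+\beta\ell(u)<0$.
2. Set $p\gets\mathbf 0$. The initial candidates are $\varnothing$, the singletons, and $P=\{u:\ell(u)>0\}$.
3. Repeat $I$ times: run the certificate on $p$, add a sample of each $\mathsf R(x^j)$ to the candidates, and replace $p$ by the projection of $p+\eta(w+\beta\ell)$ onto $[0,1]^{\mathcal N}$.
4. Return the candidate $T$ maximizing $g(T)+\ell(T)$.

Step 1 follows [3]. Qi [8] also combines a solution for $g$ with a solution for $\ell$ alone.

**Lemma 4.1.** *Let $0<\alpha<\beta\le1$ and $\varepsilon>0$. Given an $(\alpha,\beta)$-certificate, Algorithm 1 with suitable parameters is a polynomial time $((1-\varepsilon)\alpha,(1-\varepsilon)\beta)$-approximation. This remains true if (V) has an additive error $\delta M$, for a small enough constant $\delta=\delta(\alpha,\beta,\varepsilon)>0$.*

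*Proof.* Let $f=g+\ell$, and let $O$ maximize $\alpha g+\beta\ell$. By submodularity, $O$ contains no deleted element, so we restrict attention to the remaining ones. Let $V$ be the largest value of $f$ on a set of size at most one. Step 1 ensures that $M\le V/(1-\alpha/\beta)$ and $-M\le\ell(u)\le V$. If $V=0$, then $g=\ell=0$, so assume $V>0$.

In every iteration,
$$f(T)\ge\sum_j\lambda_jf(\mathsf R(x^j))+\Big(1-\sum_j\lambda_j\Big)\ell(P).$$
By (B), the expected linear part of the right side, given $p$, is at least $\beta\langle\ell,p\rangle$. Therefore (V) gives
$$\mathbb E[f(T)]\ge\alpha g(O)+\beta\ell(O)-\mathbb E\langle w+\beta\ell,o-p\rangle-\delta M.$$

Let $Z=\mathrm{poly}(n)V$ be a bound on $\|w+\beta\ell\|_2$, and set $\eta=\sqrt{n/I}/Z$. The standard regret bound for projected gradient ascent [12] states that the average of $\langle w+\beta\ell,o-p\rangle$ over the iterations is at most $Z\sqrt{n/I}$. For a polynomially large $I$ and a small $\delta$, we get $\mathbb E[f(T)]\ge\alpha g(O)+\beta\ell(O)-\varepsilon V$. The lemma follows because $f(T)\ge V$. ∎

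Theorem 3.2 and the continuity of $\alpha^*$ now give the following.

**Corollary 4.2.** *If an $(\alpha,\beta)$-certificate with $0<\alpha<\beta<1$ exists, then $\alpha^*(\beta)\ge\alpha$.*

### 4.2 A Certificate Based on Double Greedy

We prove Theorem 1.3 by reweighting the analysis of Double Greedy [4]. Unequal weights were already used in [8]. Related linear bounds appear in [1, 2], and we claim no priority for Inequality (1) below.

*Proof of Theorem 1.3.* Number the elements so that $p_1\le\dots\le p_n$, and define
$$r_i=\min\{p_i,\tfrac12\},\qquad\lambda=\frac1t,\qquad\mu_i=t\,r_i(1-r_i),\qquad z_i=\frac{p_i+\mu_i}{1+\lambda+\mu_i}.$$
The sequence $\mu_i$ is non-decreasing, $\mu_i\le t/4$, and $\lambda\mu_i\ge p_i(1-p_i)$.

Let $X_i$, $Y_i$ and $H_i$ agree with $z$ on the first $i$ coordinates, and with $\mathbf 0$, $\mathbf 1$ and $o$, respectively, on the rest. Put
$$a_i=\partial_iG(X_{i-1}),\qquad b_i=-\partial_iG(Y_{i-1}),\qquad w_i=(1-z_i)a_i-z_ib_i.$$
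Since $X_{i-1}\le H_{i-1}\le Y_{i-1}$, we have $-b_i\le\partial_iG(H_{i-1})\le a_i$. Thus,
$$\begin{aligned}G(H_{i-1})-G(H_i)&\le o_i(1-z_i)a_i+(1-o_i)z_ib_i\\&=w_i(o_i-p_i)+\lambda z_ia_i+\mu_i(1-z_i)b_i-\frac{\lambda\mu_i-p_i(1-p_i)}{1+\lambda+\mu_i}(a_i+b_i)\\&\le w_i(o_i-p_i)+\lambda[G(X_i)-G(X_{i-1})]+\mu_i[G(Y_i)-G(Y_{i-1})].\end{aligned}$$
Sum over $i$. By summation by parts and $G\ge0$, the last terms add up to at most $(t/4)G(z)$. Hence, for $m=1+1/t+t/4$,
$$m\,G(z)+\langle w,o-p\rangle\ge g(O).\tag{1}$$

Let $B=tm=(1+t/2)^2$. The difference $Bp_i-mz_i$ equals $Btp_i^2/(1+tp_i)$ for $p_i\le1/2$, and $(B-1)p_i-t/4$ for $p_i\ge1/2$. It is increasing in $p_i$, so it lies between $0$ and $B-1-t/4=B+1/t-m$.

Dividing by $B+1/t$ gives a certificate with the single point $z$ and the coefficients
$$\frac{B}{B+1/t}=\beta\qquad\text{and}\qquad\alpha=\frac1{B+1/t}=(1-\beta)t.$$
Corollary 4.2 completes the proof. ∎

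## 5 An Optimal Certificate

In this section we prove the algorithmic half of Theorem 1.1. Fix $\beta\in(0,1)$, $0<\alpha<\alpha^*(\beta)$, and a small rational $\varepsilon\in(0,1/4]$. Let $\pi_k=(1-\varepsilon)^k$.

### 5.1 A Finite Family of Tests

A *configuration* consists of integers $1\le K<K'$ and $A\ge2$, and a number $h\le\varepsilon/2$, such that $1/h$ is a positive integer and $\pi_{K'}\le h/A$. Write $\pi=(\pi_1,\dots,\pi_K)$.

Given a triple $(g,p,O)$, define the classes
$$\mathcal N_0=\{u:p_u\le\pi_{K'}\},\qquad\mathcal N_k=\{u:\pi_k<p_u\le\pi_{k-1}\}\quad(k\in[K]).$$
The remaining elements are *ignored*, and $O'$ denotes $O$ without its ignored elements. For $a\in[0,2A]$, $\xi\in[0,1]$ and $z=(x,y)\in[0,1]^{2K}$, let $\Psi(a,\xi,z)=G(v)$, where
$$v_u=\begin{cases}(1-\varepsilon)(ap_u+\xi o_u)&u\in\mathcal N_0,\\x_k+(y_k-x_k)\,o_u\pi_k/p_u&u\in\mathcal N_k,\ k\in[K],\\0&u\text{ is ignored.}\end{cases}$$
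The vector $v$ lies in $[0,1]^{\mathcal N}$ and is linear in $(a,\xi,z)$ with non-negative coefficients. Thus $\Psi$ is a non-negative DR polynomial.

Let $Q=[0,2A]\times[0,1]^K$. For $q=(a,s)\in Q$, the vector $v$ at $(a,0,s,s)$ does not depend on $O$. Denote it by $v(q)$, and let $D(q)=G(v(q))$. At this point, define
$$e_0(q)=\partial_\xi\Psi-\partial_aD=\sum_{u\in\mathcal N_0}(1-\varepsilon)(o_u-p_u)\,\partial_uG(v(q)),$$
$$e_k(q)=\partial_{y_k}\Psi-\pi_k\partial_{s_k}D=\sum_{u\in\mathcal N_k}\frac{\pi_k}{p_u}(o_u-p_u)\,\partial_uG(v(q)).$$

Next, apply Lemma 2.2 to $S\mapsto G(v(2A,\mathbf 1)+(1-\varepsilon)\mathbf 1_S)$ on the ground set $\mathcal N_0$. Let $e_*$ be the resulting inner product. Then
$$\Psi(2A,1,\mathbf 1,\mathbf 1)-D(2A,\mathbf 1)\ge e_*-\pi_{K'}D(2A,\mathbf 1).\tag{2}$$

Let $Q_h=Q\cap h\mathbb Z^{K+1}$. The *tests* are $e_*$ and the values $e_k(q)$ for $0\le k\le K$ and $q\in Q_h$. Each test $e$ has the form $\langle w_e,o-p\rangle$, where $w_e$ does not depend on $O$ and has an efficient unbiased estimator with entries bounded by $nM$.

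Call a distribution on $Q$ *admissible* if $\mathbb E[a]\le\beta$ and $\mathbb E[s]=\beta\pi$. The main step is the following lemma.

**Lemma 5.1.** *Suppose $\varepsilon$ is small enough in terms of $\alpha$ and $\beta$. For every $K\ge1$, there are a configuration with this $K$, an admissible distribution $\mu$ on $Q_h$, and coefficients $c_e\in[-1/h,1/h]$ such that*
$$\mathbb E_\mu[D]+\sum_ec_e\,e\ge\alpha g(O')$$
*for every triple $(g,p,O)$ on every ground set.*

We first derive the theorem from it.

*Proof of Theorem 1.1.* The hardness half is Theorem 3.2. For the algorithmic half, choose $K_0$ with $\pi_{K_0}\le\varepsilon$. Apply Lemma 5.1 repeatedly to get $\lceil1/\varepsilon\rceil$ configurations with parameters $(K,K')=(K_0,K_1),(K_1,K_2),\dotsc$

The certificate picks one configuration uniformly at random. It returns all the points $v(q)$ for $q\in Q_h$, with weights $\mu(q)/(1+\varepsilon)$, and the vector $w=\sum_ec_ew_e/(1+\varepsilon)$.

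The sets ignored by different configurations are disjoint. By submodularity, the losses $g(O)-g(O')$ therefore add up to at most $g(O)$, so $\mathbb E[g(O')]\ge(1-\varepsilon)g(O)$.

We also have $0\le\beta p_u-\mathbb E_\mu[v_u]\le\varepsilon$ for every $u$. For $u\in\mathcal N_k$ with $k\ge1$, this holds because $\mathbb E_\mu[v_u]=\beta\pi_k$. For any other $u$, it holds because $0\le\mathbb E_\mu[v_u]\le\beta p_u\le\varepsilon$. We have thus obtained a $\big(\frac{(1-\varepsilon)\alpha}{1+\varepsilon},\frac\beta{1+\varepsilon}\big)$-certificate.

The algorithm need not know the coefficients $c_e$. Their number is constant, and rounding them to precision $\delta'/n^2$ changes (V) by $O(\delta')M$. So we run Algorithm 1 for each of the polynomially many rounded coefficient vectors, and return the best output. By Lemma 4.1, the guarantee tends to $(\alpha,\beta)$ as $\varepsilon\to0$.

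Finally, let the target be $(\alpha_0,\beta_0)$ with $\alpha_0<\alpha^*(\beta_0)$. By continuity, there are $\beta\in(\beta_0,1)$ and $\alpha<\alpha^*(\beta)$ with $\alpha/\beta>\alpha_0/\beta_0$. Use the above algorithm with a small $\varepsilon$, and scale its guarantee down so that the coefficient of $\ell$ is exactly $\beta_0$. ∎

### 5.2 Proof of Lemma 5.1

We choose $A$ large, then $h$ small, and then any $K'$ completing a configuration. Assuming that the lemma fails for this configuration, we construct a balanced function that contradicts $\alpha<\alpha^*(\beta)$.

Below, $C$ denotes constants depending only on $\beta$, $\varepsilon$ and $K$, while $C_A$ may also depend on $A$. The constants in $O(\varepsilon)$ are absolute.

**Step 1: minimax.** The pairs $(\mu,c)$ form a compact convex set, and the inequality of the lemma is affine in $(\mu,c)$. Every pair is violated by some triple, so finitely many triples suffice by compactness. The minimax theorem then gives a convex combination of triples that violates all pairs simultaneously.

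From now on, $\Psi$, $D$ and the tests denote the corresponding combinations. We scale them so that the combination of the values $g(O')$, which is necessarily positive, equals $1$. Then $\max_\mu\mathbb E_\mu[D]+h^{-1}\sum_e|e|<\alpha<1$. This gives the first two of the following properties.

- **(P1)** $\mathbb E_\mu[D]\le\alpha$ for every admissible $\mu$ on $Q_h$.
- **(P2)** Every test has absolute value at most $h$.
- **(P3)** $\Psi(a,1,x,y)\ge1-4\varepsilon$ whenever $a\le1$, $x\le\varepsilon\mathbf 1$ and $y\ge(1-\varepsilon)\mathbf 1$.

Property (P3) follows from Lemma 2.1(b), since $\|v-\mathbf 1_{O'}\|_\infty\le2\varepsilon$ at such points.

**Step 2: bounds on $\Psi$.** Fix independent random variables $\theta\in[1-2\varepsilon,1-\varepsilon]$ and $\nu_1,\dots,\nu_K\in(0,1)$. They should have smooth densities, compactly supported in these ranges, and satisfy $\mathbb E[\nu]=\beta\pi$. For $a\in[0,A]$, put
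$$a'=\theta(a+\varepsilon\beta),\qquad s'=(1-\varepsilon)s+\varepsilon\nu,\qquad z'=(1-\varepsilon)z+\varepsilon(\nu,\nu).$$
All points $(a',s')$ lie in a box $\mathcal B$ in the interior of $Q$ that does not depend on $h$. In particular, $a'\ge\varepsilon\beta/2$.

Any grid point $(a,s)$ can receive probability $\beta(1-\beta)\pi_K/(1+a)$ in an admissible distribution, with the remaining mass on $\{0\}\times\{0,1\}^K$. So (P1) gives $D\le C(1+a)$ on $Q_h$. For small $h$, Lemma 2.1 then bounds $D$ and $\|\nabla D\|$ by $C_A$ on all grid cells that meet $\mathcal B$.

Define
$$\Gamma^0(a,z)=\Psi(a,0,z),\qquad E^0(a,z)=\Psi(a,1,z)-\Psi(a,0,z),\qquad F^0(a,z)=\partial_\xi\Psi(a,0,z).$$
Since $\Psi$ is DR, we have $E^0\le F^0$, and the functions $E^0$, $F^0$ and $\partial_a\Gamma^0$ are non-increasing. Inequality (2) and (P2), applied at the top point $(2A,\mathbf 1)$, give
$$E^0\ge-Ch\qquad\text{and}\qquad\partial_a\Gamma^0\ge F^0(2A,\mathbf 1)-h\ge-Ch$$
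everywhere. Take a grid value $a_1\in[\varepsilon\beta/4,\varepsilon\beta/2]$. For $a\ge\varepsilon\beta/2$,
$$F^0(a,z)\le F^0(a_1,\mathbf 0)\le\partial_aD(a_1,\mathbf 0)+h\le D(a_1,\mathbf 0)/a_1+h\le C.$$

We also claim that
$$\int_{\mathcal B}|e_k(q)|\,dq\le C_Ah\qquad(0\le k\le K).\tag{3}$$
By definition, $e_k=\phi_1-\phi_2$ for two non-increasing functions on $Q$, where $\phi_2$ is a multiple of a partial derivative of $D$. On a grid cell $[q_-,q_+]$, monotonicity and (P2) give $|e_k|\le h+\phi_2(q_-)-\phi_2(q_+)$. These differences telescope along each diagonal chain of cells, to a total of at most $C_A$. There are at most $C_Ah^{-K}$ chains and each cell has volume $h^{K+1}$, which proves (3).

**Step 3: smoothing.** For $a\in[0,A]$ and $z\in[0,1]^{2K}$, let
$$\Gamma(a,z)=\mathbb E[\Gamma^0(a',z')],\qquad E(a,z)=\mathbb E[\theta E^0(a',z')],\qquad F(a,z)=\mathbb E[\theta F^0(a',z')].$$
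At $z=(s,s)$, define
$$d_0(a,s)=F-\partial_a\Gamma,\qquad d_k(a,s)=(1-\pi_k)\partial_{y_k}\Gamma-\pi_k\partial_{x_k}\Gamma.$$
These functions have the following properties.

- **(S1)** For each $\xi\in[0,1]$, the function $\Gamma+\xi E$ is non-negative and DR. Moreover, $E\le F$, and both $E$ and $F$ are non-increasing.
- **(S2)** $E\ge-Ch$ and $\partial_a\Gamma\ge-Ch$. Also, $|E|\le C$, $\|\nabla_zE\|_\infty\le C$ and $|\partial_aE|\le C/(a+\varepsilon\beta)$.
- **(S3)** Each $d_k$, and each of its first and second derivatives, is at most $C_Ah$ in absolute value.
- **(S4)** $\mathbb E[\Gamma(a,s,s)]\le\alpha+C_Ah$ for every admissible distribution with $a\le A$. Furthermore, $(\Gamma+E)(0,\mathbf 0,\mathbf 1)\ge1-O(\varepsilon)$.

Property (S1) holds because $\Gamma^0+\xi\theta E^0$ is a convex combination of $\Psi(\cdot,0,\cdot)$ and $\Psi(\cdot,1,\cdot)$.

In (S2), the bounds on $E$ and $\partial_a\Gamma$ come from Step 2. Moving the derivative onto the density of $\theta$ or $\nu_k$ bounds $\partial_aE$ and $(\partial_{x_k}+\partial_{y_k})E$. The two summands of the latter have the same sign, so each is bounded.

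For (S3), note that $d_0=\mathbb E[\theta e_0(a',s')]$ and $d_k=(1-\varepsilon)\mathbb E[e_k(a',s')]$. Again move the derivatives onto the densities, and use (3).

For (S4), the distribution of $(a',s')$ is admissible, since $\mathbb E[a']\le(1-\varepsilon)(1+\varepsilon)\beta$. Rounding it to corners of its cell while preserving the mean changes $\mathbb E[D]$ by at most $C_Ah$, and then (P1) applies. The last claim follows from (P3).

**Step 4: an exactly balanced function.** Let $\sigma=\kappa_A$ and $\kappa=\kappa_\delta$, where $\delta>0$ is chosen last among the parameters introduced so far. Write $\bar z_k=(1-\pi_k)x_k+\pi_ky_k$. For $a\ge0$, $t\in[-1,1]$ and $z\in[0,1]^{2K}$, define $\Theta=\Theta_1-\Theta_2+J$, where
$$\Theta_1=\Gamma+\sigma'(a)\big[tE+\kappa(t)(F-E)\big],\qquad\Theta_2=\sigma'(a)\,t\,d_0+\sum_{k=1}^K(y_k-x_k)\,d_k,$$
$$J=C_1\big(1-e^{-(a+t)/A}\big)\Big(1+\sum_k(1-\bar z_k)\Big)+\varepsilon\Big(2-\Big(\frac1K\sum_k\bar z_k\Big)^2\Big).$$
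Here $\Gamma,E,F$ are evaluated at $(\sigma(a),z)$, the $d_k$ are evaluated at $(\sigma(a),\bar z)$, and $C_1$ is a large constant.

The term $\Theta_2$ cancels the imbalance of $\Theta_1$, and $J$ depends only on $a+t$ and $\bar z$. Therefore, whenever $t=0$ and $x=y$,
$$\partial_t\Theta=\partial_a\Theta\qquad\text{and}\qquad(1-\pi_k)\partial_{y_k}\Theta=\pi_k\partial_{x_k}\Theta.\tag{4}$$

We next bound the Hessian on the compact set $\mathcal D=\{a\in[0,A],\ t\in[0,1]\}$. Put $\xi=t\sigma'(a)\in[0,1]$ and $\chi=(1-\kappa'(t))E+\kappa'(t)F$. Subscripts denote derivatives, $i$ and $j$ range over the coordinates of $z$, and $o_\delta(1)$ is a term tending uniformly to $0$ with $\delta$. By (S1) and (S2),
$$\begin{aligned}
\partial_{tt}\Theta_1&=\sigma'\kappa''(F-E)\le0,\\
\partial_{ti}\Theta_1&=\sigma'\chi_i\le0,\\
\partial_{ta}\Theta_1&=\sigma''\chi+\sigma'^2\chi_a\le Ch,\\
\partial_{ij}\Theta_1&=\Gamma_{ij}+\xi E_{ij}+o_\delta(1)\le o_\delta(1),\\
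\partial_{ai}\Theta_1&=\sigma'(\Gamma_{ai}+\xi E_{ai})+t\sigma''E_i+o_\delta(1)\le C/A+o_\delta(1),\\
\partial_{aa}\Theta_1&=\sigma'^2(\Gamma_{aa}+\xi E_{aa})+\sigma''(\Gamma_a+3\xi E_a)+t\sigma'''E+o_\delta(1)\le C/A^2+Ch+o_\delta(1).
\end{aligned}$$
The last line uses that $\sigma''(a)\ne0$ only when $\sigma(a)\ge A/2$, where $|E_a|\le C/A$.

By (S3), $\Theta_2$ and its second derivatives are at most $C_Ah$ in absolute value. On $\mathcal D$, a second derivative of $J$ is at most $-C_1/(CA^2)$, $-C_1/(CA)$ or $-1/C$ when, respectively, two, one or none of its variables belong to $\{a,t\}$.

So choose $C_1$ large and independent of $A$. Then choose $A\ge C_1(K+1)/\varepsilon$, then $h$ small, and finally $\delta$ small. With these choices, all second derivatives of $\Theta$ are strictly negative on $\mathcal D$. Also, $\Theta\ge\varepsilon-C_Ah>0$ on $\mathcal D$.

For a small rational $\rho>0$, add a class $0$ with secret fraction $\rho$, and define
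$$\Phi(x_0,x;\,y_0,y)=\Theta(x_0/\rho,\ y_0-x_0,\ z).$$
Then $\partial_{y_0}=\partial_t$ and $\rho\,\partial_{x_0}=\partial_a-\rho\,\partial_t$. Thus (4) is exactly the balance condition for the vector $(\rho,\pi)$. To see that $\Phi$ is non-negative and DR, consider two regions.

- If $a\le A$, then $t\ge-\rho A$. For small $\rho$, both properties follow by continuity from the strict inequalities on $\mathcal D$.
- If $a\ge A$, then $\Theta_1-\Theta_2$ depends only on $z$. The derivatives $\partial_{ij}\Theta$ are those on $\mathcal D$ at $a=A$. All other second derivatives come from $J$, and are non-positive because $a+t=((1-\rho)x_0+\rho y_0)/\rho$ has non-negative coefficients. Moreover, $\Theta\ge\varepsilon-C_Ah>0$.

Finally, consider a random diagonal point with mean $\beta(\rho,\pi)$. It has $t=0$, $\Theta_2=0$ and $\mathbb E[\sigma(a)]\le\mathbb E[a]=\beta$. By (S4),
$$\mathbb E[\Phi]\le\alpha+C_Ah+C_1(K+1)/A+2\varepsilon\le\alpha+4\varepsilon,$$
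whereas $\Phi(\mathbf 0,\mathbf 1)\ge1-O(\varepsilon)$. Hence $\alpha^*(\beta)\le(\alpha+4\varepsilon)/(1-O(\varepsilon))$, which is false for small $\varepsilon$. ∎

## 6 Results for $\beta$ Close to One

In this section we prove Theorem 1.2. Let $L=\ln\frac1{1-\beta}$, and note that $\ln(1/\omega)=\omega$. Section 6.1 proves the lower bound on $\alpha^*$, and Section 6.2 proves the upper bound. The equality $\alpha^*(1)=0$ then follows, because concavity gives $\alpha^*(\beta)\ge\beta\alpha^*(1)$.

### 6.1 A Multi-scale Certificate

By Corollary 4.2, the lower bound follows from the next lemma by letting $\beta\to1$ and then $\eta\to0$. The exponential trajectories in its proof are those of measured continuous greedy [6].

**Lemma 6.1.** *For every $\eta\in(0,1/2)$ and $\beta\in(0,1)$, there is a $(\beta(1-\eta)^2/B,\beta)$-certificate with $2\le B\le c_\eta L+O_\eta(1)$, where $c_\eta\to1/(2\omega)$ as $\eta\to0$.*

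*Proof.* It suffices to establish (V) and (B) with coefficients $((1-\eta)^2/B,1)$ for vectors $p\le\beta\mathbf 1$. Indeed, apply such a procedure to $\beta p$, and average (V) over the random set $\mathsf R(\beta o)$. This replaces $w$ by $\beta w$, and $G(\beta o)\ge\beta g(O)$ by Lemma 2.1(b).

*The construction.* Split the ground set into two *sides*, $\mathcal N_0=\{u:p_u>1/2\}$ and $\mathcal N_1=\mathcal N\setminus\mathcal N_0$. Replace each coordinate $x_u$ on $\mathcal N_0$ by $1-x_u$. This turns $p$ and $o$ into vectors $r\le\frac12\mathbf 1$ and $\tilde o$, with $r_u\ge1-\beta$ on $\mathcal N_0$.

It also turns $G$ into a function $F(z,z')$ of one vector from each side, whose arguments we list in either order. This function is DR on each side, and its mixed derivatives between the sides are non-negative. We write $z^+$ for $z\vee\tilde o$ on the side of $z$.

For $s\le t$, define a vector $Z(s,t)$ on a given side as follows. Its coordinate $u$ is $1$ if $r_u\ge\eta/t$, in which case we call it *saturated*, and is $1-e^{-sr_u}$ otherwise. Let $s_0=t_0=1/(1-\beta)$. For $k\ge1$, let $t_k=\omega s_{k-1}$, and draw $s_k$ uniformly from $[\eta t_k,t_k]$. Put $z_k=Z(s_k,t_k)$ on side $\mathcal N_{k\bmod2}$. Stop at the first index $m$ with $t_{m-1}\le\eta$.

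Then $z_0=\mathbf 1$ and $z_{k+1}\le z_{k-1}$, and the entries of $z_{m-1}$ and $z_m$ are at most $\eta$. The certificate returns the following points. Their weights will later be divided by $B$.

1. The point $(z_{m-1},z_m)$, with weight $1$.
2. For $1\le k\le m$, the point $(Z(t_k,t_k),z_{k-1})$, with weight $1/((1-\eta)t_k)$.
3. For $1\le k\le m-2$, the point $(z_k,z_{k+1})$, with weight $\eta/t_k$.

*Condition (V).* For $z$ on the side opposite to $z_k$, let $\Delta_k(z)=F(z_k^+,z)-F(z_k,z)$. This is non-decreasing in $z$. Define
$$W_k=F(z_k^+,z_{k+1}^+)-F(z_k^+,z_{k+1})-F(z_k,z_{k+1}^+)+F(z_k,z_{k+1}).$$
Then $W_0=0$, because $z_0^+=z_0$. For $k\ge1$,
$$W_k=\Delta_k(z_{k+1}^+)-\Delta_k(z_{k+1})\le\Delta_k(z_{k-1}^+)-\Delta_k(z_{k+1})=W_{k-1}+\Delta_k(z_{k-1})-\Delta_k(z_{k+1}).$$
We also have
$$F(z_{m-1}^+,z_m^+)=F(z_{m-1},z_m)+\Delta_{m-1}(z_m)+\Delta_m(z_{m-1})+W_{m-1}.$$
The left side is at least $(1-\eta)^2g(O)$ by Lemma 2.1(b). Summing the recurrence therefore gives
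$$(1-\eta)^2g(O)\le F(z_{m-1},z_m)+\sum_{k=1}^m\Delta_k(z_{k-1})-\sum_{k=1}^{m-2}\Delta_k(z_{k+1}).\tag{5}$$

Write $\preceq$ for an inequality that holds after adding a term $\langle w,o-p\rangle$ to its right side, where $w$ does not depend on $O$. Recall that $\tilde o_u-r_u=\pm(o_u-p_u)$. With sums taken over the side of $z_k$, concavity gives
$$\Delta_k(z_{k-1})\le\sum_u\tilde o_u(1-z_{k,u})\partial_uF\preceq\sum_ur_u(1-z_{k,u})\partial_uF=\frac{d}{ds}F(Z(s,t_k),z_{k-1})\Big|_{s=s_k}.$$
The event $k\le m$ is determined before $s_k$ is drawn. Since $F\ge0$, the expectation of the last expression over $s_k$ is at most $F(Z(t_k,t_k),z_{k-1})/((1-\eta)t_k)$.

Lemma 2.2, applied to the unsaturated elements of $z_k$, gives
$$-\Delta_k(z_{k+1})\preceq\frac\eta{t_k}F(z_k,z_{k+1}).$$
Substituting both bounds into (5) proves (V), before the division by $B$. The vector $w$ is the sum of the vectors hidden by $\preceq$.

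*Condition (B).* Consecutive ratios $t_k/t_{k-1}$ lie in $[\eta\omega,\omega]$, and $t_m\ge\omega^2\eta^3$. So the total weight $\Lambda$ is $O_\eta(1)$.

The variables $\ln(t_{k-1}/t_k)$ for $k\ge2$ are independent and identically distributed. Their mean $\mu_\eta$ tends to $1+\omega$ as $\eta\to0$. Wald's identity gives $\mathbb E[m]\le L/\mu_\eta+O_\eta(1)$.

Let $y_u$ be the expected weighted sum of coordinate $u$ over all returned points, in the transformed coordinates. A vector with parameter $t_k$ is saturated at $u$ only if $t_k\ge\eta/r_u$, and then it appears only with weight $O_\eta(1/t_k)$. Saturated coordinates therefore contribute a geometric sum, bounded by $O_\eta(r_u)$.

An unsaturated coordinate is at most $sr_u$. Its contribution is thus at most $r_u$ for the point of type 1, and at most $\eta r_u$ for each point of type 3. For points of type 2, the bound alternates with $k$ between $r_u/(1-\eta)$ and $r_u/(\omega(1-\eta))$. Hence $y_u\le Br_u$ for some $B=c_\eta L+O_\eta(1)$, where
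$$c_\eta=\frac1{\mu_\eta}\Big[\frac{1+1/\omega}{2(1-\eta)}+\eta\Big]\ \longrightarrow\ \frac1{2\omega}.$$

Increase $B$ by $O_\eta(1)$ so that $B\ge2\Lambda$ always holds. Then $0\le Br_u-y_u\le B-\mathbb E[\Lambda]$. In the original coordinates, $Bp_u$ minus the expected weighted sum equals $Br_u-y_u$ on $\mathcal N_1$, and $B-\mathbb E[\Lambda]-(Br_u-y_u)$ on $\mathcal N_0$. Both lie in $[0,B-\mathbb E[\Lambda]]$. Dividing the weights and $w$ by $B$ completes the proof. ∎

### 6.2 A Matching Inapproximability

**Lemma 6.2.** *For every small constant $\varepsilon>0$ and all large enough $L$, we have $\alpha^*(\beta)\le(2\omega+O(\varepsilon))/L$.*

*Proof.* We construct a balanced function with two classes. Here $C$ and $c$ denote positive constants depending only on $\varepsilon$. Choose a rational $\rho\in[Le^{-L},2Le^{-L}]$, and set
$$A=L^{-6}/\rho,\qquad a_0=L^3,\qquad\delta=L^{-3}.$$

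*Building blocks.* For $a,b>0$, define
$$\gamma(a,b)=\begin{cases}a(1+\ln(b/a))&a\le\omega b,\\b(1+\ln(a/b))&b\le\omega a,\\\omega(a+b)&\text{otherwise.}\end{cases}$$
This function is symmetric, $C^1$ and homogeneous of degree one. Its derivative $\gamma_a$ equals $\ln(b/a)$, $b/a$ and $\omega$ in the three cases. So $\gamma_a$ is a positive non-increasing function of $a/b$, and $\gamma_a\ge(\ln(b/a))_+$. Concavity gives $\gamma\le\omega(a+b)$.

With $\hat a=\min\{a,A\}$ and $\hat b=\min\{b,A\}$, consider the four functions
$$\gamma(\hat a,\hat b)+\varepsilon(\hat a+\hat b),\qquad\Big(\ln\frac{\hat b}{\hat a}\Big)_+,\qquad\Big(\ln\frac{\hat a}{\hat b}\Big)_+,\qquad\ln\frac A{\max\{\hat a,\hat b\}}.$$
Let $\Gamma$, $X$, $Y$ and $W$ be their expectations at $(\theta a,\theta'b)$, where $\theta$ and $\theta'$ are independent with the same smooth density supported in $[1,1+\varepsilon]$. Put
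$$U=\Gamma_a(a,A)-\Gamma_a(a,b),\qquad U'=\Gamma_b(A,b)-\Gamma_b(a,b).$$
For $a,b\ge a_0$, the following properties hold, as do their mirror images, which exchange $(a,X,U)$ with $(b,Y,U')$.

- **(a)** $\Gamma_a$ and $X$ are non-negative, non-increasing in $a$ and non-decreasing in $b$. Also, $U\ge0$ and $W=X(a,A)-X(a,b)\ge0$.
- **(b)** $\Gamma_a-X\ge\varepsilon\Pr[\theta a<A]\ge\varepsilon U/(2L)$.
- **(c)** For $a\ge A$, none of the functions depends on $a$, and $\Gamma_a=X=W=U=U'=0$.
- **(d)** Each $f\in\{\Gamma_a,\Gamma_b,X,Y,W,U,U'\}$ satisfies $|\partial_a^i\partial_b^jf|\le CLa^{-i}b^{-j}$ for $i+j\le2$.
- **(e)** $0\le\Gamma(a,b)-\Gamma(a_0,a_0)\le(\omega+O(\varepsilon))(a+b-2a_0)$.

Properties (a)–(c) hold before the averaging and are preserved by it. For (d), the functions are $O(L)$ before the averaging, and derivatives can be moved onto the densities. For (e), the bound $\gamma\le\omega(a+b)$ is tight at $(\theta a_0,\theta'a_0)$.

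*The function.* Let $\pi=(\rho,1-\rho)$, and use the coordinates
$$a=a_0+\frac{x_1}\rho,\qquad\xi=y_1-x_1,\qquad b=a_0+\frac{1-y_2}\rho,\qquad\zeta=y_2-x_2.$$
Put $\kappa=\kappa_\delta$, $\xi_0=\kappa(\xi)$ and $\xi_1=\xi-\xi_0$, and define $\zeta_0,\zeta_1$ likewise. Let
$$\Theta=\Gamma+\xi_0\Gamma_a+\xi_1X+\zeta_0\Gamma_b+\zeta_1Y+\xi_1\zeta_1W+\xi_0\zeta U+\xi\zeta_0U',$$
$$J(s,t)=\varepsilon\big(s^{1-1/L}t^{1/L}+s^{1/L}t^{1-1/L}\big),$$
$$\Phi=\Theta+J(a+\xi,b+\zeta)-\Gamma(a_0,a_0)-J(a_0,a_0)+\varepsilon.$$
The chain rule gives
$$\partial_{y_1}=\partial_\xi,\qquad\rho\,\partial_{x_1}=\partial_a-\rho\,\partial_\xi,\qquad\partial_{x_2}=-\partial_\zeta,\qquad\rho\,\partial_{y_2}=-(\partial_b-\rho\,\partial_\zeta).$$
Balance therefore means that $\partial_\xi\Phi=\partial_a\Phi$ and $\partial_\zeta\Phi=\partial_b\Phi$ at $\xi=\zeta=0$. This is immediate from the formulas.

If $a<A$, then $\xi\ge-\rho A=-L^{-6}$. If $a\ge A$, then $\Theta$ is independent of $(a,\xi)$ by (c). The same applies to $(b,\zeta)$. So when analyzing $\Theta$ we may assume $\xi,\zeta\ge-L^{-6}$, and then $|\xi_0|,|\zeta_0|\le\delta$. In particular, $\Theta\ge\Gamma-CL^{-5}$. Since $a+\xi$ and $b+\zeta$ lie in $[a_0,a_0+1/\rho]$, it follows that $\Phi\ge0$.

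*$\Phi$ is DR.* Consider the operators $\partial_\xi,\ \partial_a-\rho\partial_\xi$ of the first class and $\partial_\zeta,\ \partial_b-\rho\partial_\zeta$ of the second. We need second derivatives to be non-positive within a class, and non-negative between the classes. We have
$$\Theta_\xi=\kappa'(\xi)[\Gamma_a+\zeta U]+(1-\kappa'(\xi))[X+\zeta_1W]+\zeta_0U'.$$
For $\zeta\ge0$, the first bracket is a convex combination of $\Gamma_a(a,b)$ and $\Gamma_a(a,A)$, and the second is a convex combination of $X(a,b)$ and $X(a,A)$. This yields the following bounds and their mirror images.

- $\Theta_{\xi\xi}=\kappa''(\xi)[\Gamma_a+\zeta U-X-\zeta_1W]\le0$. For $\zeta\ge0$, use $\Gamma_a\ge X$ and $\zeta_1\le\zeta$. For $\zeta<0$, use (b) and $\zeta_1=0$.
- $\Theta_{\xi\zeta}=\kappa'(\xi)U+(1-\kappa'(\xi))(1-\kappa'(\zeta))W+\kappa'(\zeta)U'\ge0$.
- $\Theta_{\xi a}\le CL^{-2}/a$ and $\Theta_{\xi b}\ge-CL^{-2}/b$. By (a), errors come only from $\zeta_0U'$ or from negative $\zeta$, and (d) bounds them.
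- $\Theta_{aa}\le CL/a^2\le CL^{-2}/a$ and $\Theta_{ab}\ge-CL/(ab)\ge-CL^{-2}/a$.

Second derivatives of $\Theta$ involving $\xi$ are at most $CL/\delta=CL^4$ in absolute value, and they vanish for $a\ge A$. Replacing $\partial_a$ by $\partial_a-\rho\partial_\xi$ therefore adds an error of at most $C\rho L^4=CL^{-2}/A\le CL^{-2}/a$. The same holds for $b$.

On the other hand, for $s=a+\xi$ and $t=b+\zeta$ we have $(t/s)^{1/L}\in[e^{-2},e^2]$, $s\le2a$ and $t\le2b$. Thus,
$$J_{ss}\le-\frac c{La},\qquad J_{tt}\le-\frac c{Lb},\qquad J_{st}\ge\frac cL\Big(\frac1a+\frac1b\Big).$$
The operators act on $J$ as $\partial_s$ or $\partial_t$, multiplied by $1$ or $1-\rho$. So these bounds dominate all the errors for large $L$.

*The gap.* At $(x,y)=(\mathbf 0,\mathbf 1)$ we have $a=b=a_0$ and $\xi=\zeta=1$. Hence
$$\Phi(\mathbf 0,\mathbf 1)\ge(1-\delta)^2W(a_0,a_0)=(1-o(1))L.$$
On the diagonal, (e) and $J(s,t)\le\varepsilon(s+t)$ give $\Phi\le(\omega+O(\varepsilon))(a+b-2a_0)+\varepsilon$. A random diagonal point with mean $\beta\pi$ satisfies
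$$\mathbb E[a-a_0]=\beta\qquad\text{and}\qquad\mathbb E[b-a_0]=\beta+\frac{1-\beta}\rho\le1+\frac1L.$$
Its expected value is thus at most $2\omega+O(\varepsilon)$, which proves the lemma. ∎

## A Proof of Theorem 3.2

Let $\Phi$ be $\pi$-balanced, and let $D^+$ be the concave envelope of $D(s)=\Phi(s,s)$. Since $\alpha>\alpha^*(\beta)$, we may choose $\Phi$ with $D^+(\beta\pi)<\alpha\Phi(\mathbf 0,\mathbf 1)$. The point $\beta\pi$ is interior, so $D^+$ has a supergradient $-\lambda$ there. Thus,
$$D(s)+\langle\lambda,s\rangle\le D^+(\beta\pi)+\beta\langle\lambda,\pi\rangle\qquad\forall\,s\in[0,1]^K.\tag{6}$$

We first modify $\Phi$ near the diagonal, following the idea of Lemma 3.2 of [11]. Let
$$\bar s_k=(1-\pi_k)x_k+\pi_ky_k,\qquad H(x,y)=D(\bar s),\qquad r=\|y-x\|_2.$$
The function $H$ is non-negative and DR. By balance, $\Phi-H$ and its gradient vanish on the diagonal. Hence $|\Phi-H|=O(r^2)$ and $\|\nabla(\Phi-H)\|=O(r)$, with constants depending on $\Phi$.

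Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ that is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For a small $\delta>0$, let $\varphi=\chi(\delta\ln r)$. Then $\|\nabla\varphi\|=O(\delta/r)$ and $\|\nabla^2\varphi\|=O(\delta/r^2)$. The Hessian of $(1-\varphi)H+\varphi\Phi$ therefore differs from $(1-\varphi)\nabla^2H+\varphi\nabla^2\Phi$ by $O(\delta)$. So, for a large enough constant $C$ independent of $\delta$,
$$\hat\Phi=(1-\varphi)H+\varphi\Phi+C\delta\Big(K^2-\Big(\sum_k\bar s_k\Big)^2\Big)$$
is non-negative and DR. It satisfies $\hat\Phi(\mathbf 0,\mathbf 1)\ge\Phi(\mathbf 0,\mathbf 1)$. When $r\le e^{-2/\delta}$, it equals a function $\hat D(\bar s)\le D(\bar s)+O(\delta)$ of $\bar s$ alone.

Now take $K$ classes of $m$ elements each, where every $\pi_km$ is an integer. Let $O$ contain a uniformly random $\pi_k$ fraction of class $k$. For a set $S$, let $y_k(S)$ and $x_k(S)$ be the fractions of the elements of class $k$ inside and outside $O$, respectively, that belong to $S$. Define
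$$g(S)=\hat\Phi(x(S),y(S)),\qquad\ell(S)=\langle\lambda,\bar s(S)\rangle.$$
The function $g$ is non-negative, and it is submodular because $\hat\Phi$ is DR. The value $\bar s_k(S)$ is the fraction of class $k$ in $S$, so $\ell$ is linear and independent of $O$.

Fix the random bits of an algorithm, and answer its queries to $g$ by $\hat D(\bar s(S))$. Its queries and its output are then independent of $O$. By Hoeffding's inequality for sampling without replacement, each of these sets has $r\le e^{-2/\delta}$ with probability $1-e^{-\Omega(m)}$. If the algorithm makes at most $e^{cm}$ queries for a small enough constant $c$, then with probability $1-o(1)$ this run coincides with its run on $g$.

All values are bounded independently of $m$. By (6), there is therefore a choice of $O$ for which the expected value of the output is at most
$$D^+(\beta\pi)+\beta\langle\lambda,\pi\rangle+O(\delta)+o(1).$$
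For small $\delta$ and large $m$, this is less than $\alpha\Phi(\mathbf 0,\mathbf 1)+\beta\langle\lambda,\pi\rangle\le\alpha g(O)+\beta\ell(O)$. ∎

## References

[1] V. Aggarwal and D. Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026.

[2] V. Aggarwal and Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.

[3] K. Bodek and M. Feldman. Maximizing sums of non-monotone submodular and linear functions: Understanding the unconstrained case. In *ESA*, 2022. arXiv:2204.03412.

[4] N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM J. Comput.*, 44(5):1384–1402, 2015.

[5] M. Feldman. Guess free maximization of submodular and linear sums. *Algorithmica*, 83(3):853–878, 2021.

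[6] M. Feldman, J. Naor, and R. Schwartz. A unified continuous greedy algorithm for submodular maximization. In *FOCS*, 2011.

[7] M. Pedramfar and V. Aggarwal. From linear to linearizable optimization: A novel framework with applications to stationary and non-stationary DR-submodular optimization. arXiv:2405.00065, 2024.

[8] B. Qi. On maximizing sums of non-monotone submodular and linear functions. *Algorithmica*, 2024. arXiv:2205.15874.

[9] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? In *STOC*, 2008.

[10] M. Sviridenko, J. Vondrák, and J. Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. *Math. Oper. Res.*, 42(4):1197–1218, 2017.

[11] J. Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM J. Comput.*, 42(1):265–304, 2013.

[12] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In *ICML*, 2003.
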